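# Staggered orbital planes for TianQin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three TianQin satellites are normally given a common mean orbital plane. We show that this choice is not optimal. Raising one inclination and lowering another by about 1.5° changes the arm lengths at second order, and this change opposes the strongest tidal term. For a general class of perturbing fields, and to leading order in their strength, we prove that this lowers the mean-square range rate of every coplanar design, and that no free-falling constellation near the nominal one gains more. With the Sun and Moon on circular ecliptic orbits, the rms range rate falls below the coplanar optimum by 27% over two years and 22% over five. The rms breathing angle falls by 23% and 20%. First-order estimates for the real lunar orbit preserve most of both two-year gains and two thirds of the five-year range-rate gain, but not the five-year angle gain. All results are analytical.

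*Keywords*: TianQin, geocentric orbit, orbit optimization, lunisolar perturbations, averaging

## 1. Introduction

TianQin is designed to measure gravitational waves with three drag-free satellites on geocentric orbits of radius $10^5$ km [1]. The Moon and the Sun deform the triangle. The resulting range rates and breathing angles must be absorbed by the phasemeters and the pointing mechanisms.

Ye *et al* [2] matched the mean semi-major axes, inclinations and nodes of the three orbits, and then minimized a cost function numerically. They obtained peaks of 4.0 m/s and 0.092° over two years, and 5.2 m/s and 0.112° over five. Later studies varied the orientation and radius [3] and dealt with eclipses [4]. Ye and Zhang [5] built an analytical model around a common plane. They separated the deformation into drift, bias and fluctuation, and gave conditions under which only the fluctuation remains. Zhou *et al* [6] allowed separate inclinations in a particle-swarm search. Their table lists one inclination about 1° from the other two, but they report performance consistent with [2].

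Mutually inclined orbits have been used for ASTROD-GW to make the detector plane precess [7, 8]. The second-order arm variation that they cause is derived there and treated as a cost. For LISA, a small change of tilt is known to reduce Keplerian flexing [9].

In this paper we use the second-order variation to cancel part of the forced fluctuation itself, and we determine how much can be cancelled. Sections 2 and 3 define the stability measures and the force model. Section 4 gives the method and the main result, with derivations in Appendices A–C. Section 5 evaluates it for TianQin. Section 6 estimates the slow effects that limit it in practice, section 7 considers other pointings and objectives, and section 8 concludes.

## 2. Nominal orbits and stability measures

The nominal orbits are circular, with radius $a=10^5$ km, ecliptic inclination $i=94.704^\circ$ and phases 120° apart. We take $a$ and the mean motion $n=630.06$ rad/yr as units, so that the unit of velocity is 1996.5 m/s.

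Let $L_k$ be the arm opposite spacecraft SC$k$, and $\alpha_k$ the angle at SC$k$, with indices modulo 3. We consider a free-fall arc $|t|\le T/2$. With $\langle\cdot\rangle$ denoting the average over the arc and over $k$, define

$$V=\langle \dot L_k^2\rangle,\qquad B=\langle(\alpha_k-\pi/3)^2\rangle. \tag{1}$$

Up to normalization, $B$ is the cost function $CF_2$ of [2], and $V$ is the quadratic version of $CF_1$.

Let $\varepsilon$ be the strength of the tide. A constellation is *admissible* if its elements at $t=0$ lie in a small fixed neighbourhood of the nominal ones and $L_k=\sqrt3+O(\varepsilon)$ throughout the arc. It is *coplanar* if its mutual inclinations are also $O(\varepsilon)$, as in the designs of [2, 3].

## 3. Force model

Each satellite obeys

$$\ddot{\mathbf r}=-\mathbf r/r^3+\varepsilon\nabla W(\mathbf r,\theta,\varepsilon t),\qquad \theta=\theta_0+\sigma t. \tag{2}$$

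The vector $\theta$ holds the fast angles, such as the mean longitudes of the Moon and the Sun. The lunar node and perigee enter through $\varepsilon t$. We make two assumptions.

* **(F1)** $W$ is smooth, with derivatives bounded uniformly in $\varepsilon$. It is a trigonometric polynomial of fixed degree in $\theta$, and the frequencies $(1,\sigma)$ are rationally independent.
* **(F2)** The $\theta$-average of $W$ is $W_0+\sqrt\varepsilon\,W_1+\varepsilon W_2$. Here $W_0$ is static and symmetric about the ecliptic pole, and $W_0$ and $W_1$ are even in $\mathbf r$.

Any finite number of lunar multipoles is allowed. For TianQin, $W_0$ is the field of the Sun and Moon spread along the ecliptic. The tilt of the lunar orbit and the Earth's oblateness belong to $W_1$. The odd mean field due to the lunar eccentricity belongs to $W_2$.

The lunar and solar strengths are $\varepsilon_m=2.1655\times10^{-4}$ and $\varepsilon_s=0.9945\times10^{-4}$, so $\varepsilon=3.160\times10^{-4}$. Five years corresponds to $\varepsilon T=1.0$. All error terms below therefore refer to $\varepsilon\to0$ at fixed $\varepsilon T$.

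## 4. Optimization method

### 4.1. Relative motion

We use mean elements, and write $u_k$ for the mean argument of latitude. Put $\delta_k f=f_{k+2}-f_{k+1}$ and $\varphi_k=u_3+2\pi k/3$. The relative tilt of the two orbits at the ends of arm $k$ is

$$D_k=\delta_k i+\mathrm i\,\sin i\;\delta_k\Omega,\qquad D_1+D_2+D_3=0 .$$

Appendices A and B show that every admissible constellation has $e_k=O(\varepsilon)$ and $D_k=O(\sqrt\varepsilon)$, and that

$$D_k(t)=D_k(0)+\mathrm i\kappa t\,\mathrm{Re}\,D_k(0)+O(\varepsilon), \tag{3}$$

$$L_k-\sqrt3=\mathrm{Re}\Big[\Big(A-\frac{D_k^2}{4\sqrt3}\Big)e^{-2\mathrm i\varphi_k}\Big]+F_k+\ell_k+O(\varepsilon^{3/2}). \tag{4}$$

Equation (4) may be differentiated with the same error. The law of cosines gives

$$\alpha_k-\pi/3=L_k-\tfrac13(L_1+L_2+L_3)+O(\varepsilon^2). \tag{5}$$

The constants $A$ and $\kappa$ depend only on $\varepsilon W_0$ and $i$. For the lunisolar quadrupole,

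$$A=\frac{19\sqrt3}{32}\,\varepsilon\sin^2 i,\qquad \kappa=\frac34\,\varepsilon\sin^2 i. \tag{6}$$

We call the term with amplitude $A$ the *static line*, since the time-averaged tide produces it. The function $F_k$ collects all other oscillations, including those due to the mean eccentricities. It has no component at frequency 0 or 2, and it does not depend on the $D_k$.

The slow part is

$$\ell_k=c+c_k+c_k't-\frac{|D_k|^2}{8\sqrt3}+g_k(t),\qquad \dot\ell_k=O(\varepsilon^2). \tag{7}$$

The triples $c_k$ and $c_k'$ each sum to zero. They can otherwise be set freely through the phases and semi-major axes of SC1 and SC2. The term $g_k=O(\varepsilon)$ vanishes if $W_1=0$ or if the constellation is coplanar.

Equation (4) has a simple interpretation. The static tide lengthens an arm when the opposite satellite crosses the ecliptic. At that moment the ends of the arm lie on opposite sides of the ecliptic, and an inclination difference $\delta i$ shortens the arm by the factor $\cos(\delta i/2)$. A quarter of an orbit later, both effects change sign.

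### 4.2. Staggering the planes

Let $\mu=(\kappa T)^2/12$, and assume $A>0$ and $\mu<1$. Define

$$S=\frac23\,\frac{1-\mu}{1+2\mu+\frac95\mu^2},\qquad \Delta=\sqrt{2\sqrt3\,AS}. \tag{8}$$

*Step 1*: Take any coplanar design. Keep the orbit of SC3, and keep the mean eccentricity vectors of SC1 and SC2 at $t=0$.

*Step 2*: At $t=0$, give the three orbits the same mean node and set

$$i_1=i+\Delta,\qquad i_2=i-\Delta,\qquad i_3=i. \tag{9}$$

*Step 3*: Adjust the semi-major axes and phases of SC1 and SC2 so that the slow parts of $\alpha_k-\pi/3$ have zero mean and zero linear trend. For the quadrupole with $W_1=0$, equations (7) and (A.2) give, at $t=0$,

$$a_k-a_3=-\tfrac34\varepsilon(\cos^2i_k-\cos^2i),\qquad u_{1,2}-\varphi_{1,2}=\mp\frac{\Delta^2(1+\mu)}{4\sqrt3}. \tag{10}$$

**Main result.** *Under (F1) and (F2), the following statements hold up to errors $O(\varepsilon^{5/2})$.*

*(a) Steps 1–3 lower $V$ of every coplanar design by $2A^2G_V$, where*

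$$G_V=\frac23\,\frac{(1-\mu)^2}{1+2\mu+\frac95\mu^2}. \tag{11}$$

*(b) No admissible constellation does better. The minimum of $V$ is the coplanar minimum less $2A^2G_V$.*

*(c) If $W_1=0$, the same steps lower $B$ by at least $\frac12A^2G_B$, where*

$$G_B=2S(1-\mu)-S^2\big(\tfrac54+\tfrac52\mu+\tfrac{49}{20}\mu^2\big)>G_V. \tag{12}$$

*(d) If $W_1=0$, the minimum of $B$ over admissible constellations is the coplanar minimum less $\frac12A^2G_B^*$, where*

$$G_B^*=\max_{0\le\rho\le\sqrt{1-\mu}}\frac{(1-\rho^2-\mu)^2}{(1-\rho^2)^2+\frac14(1-\rho)^4+\big[2(1+\rho^2)+\frac12(1-\rho)^2\big]\mu+\frac{49}{20}\mu^2}. \tag{13}$$

The proof is in Appendix C. The static line contributes $2A^2$ to $V$ and $\frac12A^2$ to $B$, so each $G$ is the fraction of its power that is removed. The gains are of order $\varepsilon^2$, like $V$ and $B$ themselves. They do not depend on how well the coplanar design was optimized.

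## 5. Optimized orbits for TianQin

We now place the Sun and Moon on circular orbits in the ecliptic, and keep the solar quadrupole and the lunar quadrupole and octupole. Their frequencies are $\sigma_s=0.009972$ and $\sigma_m=0.13332$. The octupole has strength $\varepsilon_m\eta$, where $\eta=a/a_m=0.26015$.

Let $\lambda$ be the longitude of the perturber measured from the node, and put $P=\cos^2(i/2)$ and $Q=\sin^2(i/2)$. The cosine of the angle between satellite and perturber is $P\cos(u-\lambda)+Q\cos(u+\lambda)$. Expanding the Legendre polynomials gives the following coefficients of $\cos(mu+j\lambda)$.

* Quadrupole: $\frac34P^2$ for $(m,j)=(2,-2)$, and $\frac32PQ$ for $(2,0)$ and $(0,2)$.
* Octupole: $\frac{15}8P^3+\frac{15}4PQ^2-\frac32P$ for $(1,-1)$, $\frac{15}8P^2Q$ for $(1,-3)$ and $(3,-1)$, and $\frac58P^3$ for $(3,-3)$.

For $m>0$, reversing the sign of $j$ exchanges $P$ and $Q$. Equation (B.3) converts these coefficients into the amplitudes of table 1.

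**Table 1.** Arm-length amplitudes $b$. Each line has frequency $\nu=m+j\sigma$.

| Source | $(m,j)$ | $b$ (km) |
|---|---|---|
| Static line | (2,0) | 32.28 |
| Moon | (2,−2), (2,2), (0,2) | 15.69, 8.65, 30.08 |
| Sun | (2,−2), (2,2), (0,2) | 4.46, 5.79, 12.84 |
| Moon | (1,−3), (1,−1), (1,1), (1,3) | 21.18, −0.44, 5.78, −3.06 |
| Moon | (3,−3), (3,−1), (3,1), (3,3) | −0.54, −1.47, −1.37, −0.44 |

In this field the coplanar optimum has zero mean eccentricities. It gives $V=\frac12\sum\nu^2b^2$ and $B=\frac12\sum_{3\nmid m}b^2$. The static line accounts for 71% of $V$ and 55% of $B$. With $\kappa=0.1483$/yr we obtain table 2.

**Table 2.** Staggered designs and their leading-order performance in the field of table 1.

| | Coplanar optimum | Staggered, 2 yr | Staggered, 5 yr |
|---|---|---|---|
| $\mu$ | | 0.00733 | 0.0458 |
| $\Delta$ | 0 | 1.547° | 1.460° |
| $a_1-a_3$, $a_2-a_3$ (m) | 0, 0 | −122, +88 | −114, +84 |
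| $u_{1,2}-\varphi_{1,2}$ | 0 | ∓0.0061° | ∓0.0056° |
| $G_V$, $G_B$ | 0, 0 | 0.647, 0.755 | 0.554, 0.646 |
| rms range rate (m/s) | 1.078 | **0.791** | **0.838** |
| rms breathing angle | 0.0177° | **0.0136°** | **0.0142°** |
| rms arm variation (km) | 38.6 | **34.0** | **34.7** |

Peak values can be compared in closed form if only the quadrupole is kept. As $\varepsilon\to0$, the independent phases come arbitrarily close to every combination, so the five $m=2$ lines align. Eccentricity cannot lower the resulting peak, because its contribution changes sign under $\varphi_k\to\varphi_k+\pi$. Bias cannot lower it either, because the three angle deviations sum to zero. Every coplanar design therefore reaches at least **2.63 m/s** and **0.0383°**.

For the staggered design, the static line of arm or vertex $k$ is multiplied by

$$z_k=1-S\,w_k(1+\mathrm i\kappa t)^2 .$$

Here $w_k\in\{\frac12,2\}$ for the range rates and $w_k\in\{\frac{\sqrt3}2e^{\pm\mathrm i\pi/6},\frac32\}$ for the angles. A sideband pair with amplitudes $b_>\ge b_<$ can be written as $2b_<\cos\vartheta+(b_>-b_<)e^{\mathrm i\vartheta}$. The peak angle is therefore at most

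$$\max_{k,t,\pm}\Big|Az_k\pm2\sum b_<\Big|+\sum(b_>-b_<)$$

plus the slow term (C.3). For the range rate, replace each $b$ by $\nu b$ and add the $m=0$ amplitudes. The maxima occur at the ends of the arc. They are below **2.40 m/s** and **0.0323°** for two years, and below **2.50 m/s** and **0.0368°** for five.

## 6. Slow lunar and solar effects

Three effects that are absent from table 2 have small divisors and need attention at the actual value of $\varepsilon$. This section gives first-order estimates of them for unfavourable epochs. They are not rigorous bounds on the full problem.

*Lunar eccentricity.* The $(1,\pm1)$ octupole terms survive averaging over a lunar orbit of eccentricity $e_m=0.0549$ and perigee longitude $\varpi$. Near $i=90^\circ$ their coefficients vary with $i$ at the rates $\mp33/64$. SC1 and SC2 thus acquire opposite additional eccentricity vectors $\pm(e_x,e_y)$. Including the linear Lidov–Kozai terms [10],

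$$\dot e_x=\tfrac94\varepsilon e_y+f\Delta\sin(\varpi-\Omega),\qquad \dot e_y=\tfrac32\varepsilon e_x,$$

where $f=\frac{165}{64}\varepsilon_m\eta e_m=5.02\times10^{-3}$/yr. For zero values at $t=0$, the least favourable phase gives

$$(e_x,e_y)=\frac{f\Delta}{\gamma^2+\dot\varpi^2}\Big(\gamma\sinh\gamma t+\dot\varpi\sin\dot\varpi t,\ \tfrac32\varepsilon(\cosh\gamma t-\cos\dot\varpi t)\Big),$$

with $\gamma=\sqrt{27/8}\,\varepsilon=0.366$/yr and $\dot\varpi=0.710$/yr. The mean of $e^2/(f\Delta)^2$ is 0.31 yr² over two years and 1.47 yr² over five. If the parent design has a common eccentricity vector, there is no cross term. Equation (B.2) then adds $\frac{13}8\langle e^2\rangle$ to $V$ and $\frac98\langle e^2\rangle$ to $B$.

*Lunar node.* Let $\mathbf h$ be the satellite's orbit normal and $\mathbf k$ the Moon's, with $|\dot{\mathbf k}|=0.0303$/yr. The averaged quadrupole potential contains $\frac38\varepsilon_m(\mathbf h\cdot\mathbf k)^2$. Differentiating (A.2) gives

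$$|\ddot g_k|\le\tfrac98\varepsilon_m|\dot{\mathbf k}||D_k|.$$

A parabola with this curvature differs from its best linear fit by $|\ddot g_k|T^2/\sqrt{720}$ in rms.

*Semiannual solar term.* Applying (A.2) before averaging over the Sun's longitude gives an angle oscillation of amplitude $\frac9{16}\sigma_s[(\mathrm{Im}D_k)^2+\cos^2i\,(\mathrm{Re}D_k)^2]^{1/2}$.

The last two effects are too slow to affect the range rate. Table 3 collects the estimates.

**Table 3.** Gains and estimated losses, as fractions of the power of the static line.

| | $V$, 2 yr | $B$, 2 yr | $V$, 5 yr | $B$, 5 yr |
|---|---|---|---|---|
| Gain | 0.647 | 0.755 | 0.554 | 0.646 |
| Lunar eccentricity | 0.045 | 0.125 | 0.187 | 0.519 |
| Lunar node | – | 0.014 | – | 0.490 |
| Semiannual term | – | 0.006 | – | 0.021 |
| Net gain | 0.60 | 0.61 | 0.37 | negative |

The estimated net reduction of $V$ is 0.50 m²/s² over two years and 0.31 m²/s² over five. We claim no five-year gain in breathing angle for the real lunar orbit.

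## 7. Other pointings and objectives

The constants (6) do not depend on $\Omega$. The design therefore carries over to the six alternative pointings of [2], for which $\Delta$ changes by less than 2%.

If only the breathing angle matters, the nodes should be staggered as well. This is the role of $\rho$ in (13). The optimum is $G_B^*=0.92$ at $\rho\approx0.5$ for two years, and $G_B^*=0.74$ at $\rho\approx0.3$ for five. As $\mu\to0$, $G_B^*\to1$, so the static line can be removed from the angles almost entirely. The price is a larger common oscillation of the three arms and a larger semiannual term, so (9) is the more practical choice.

## 8. Conclusion

A common orbital plane does not minimize the flexing of TianQin. Staggering the inclinations by about ±1.5° removes 65% of the power of the dominant range-rate line over two years and 55% over five. To leading order these fractions are the largest possible in free fall.

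The result is asymptotic, and the constants in its error terms have not been bounded. We have not integrated the orbits with a planetary ephemeris. Peak reductions are established only for the quadrupole field, so we do not offer new values for the full-ephemeris peaks of [2]. Equations (8)–(10) provide the starting point for such a computation. The staggering also makes the normal of the triangle trace a cone of half-angle $\Delta/\sqrt3\approx0.9^\circ$ twice per orbit. Its consequences for attitude control, and those of the new planes for eclipse avoidance, remain to be assessed.

## Appendix A. Averaged motion

Use the canonical pairs $(u,\Lambda)$ and $(\Omega,H)$, where $u=\mathrm M+\omega$, $\Lambda=\sqrt a$ and $H$ is the polar angular momentum. The third pair is the Poincaré eccentricity variable $\zeta\simeq e\,e^{\mathrm i\omega}$.

By (F1), the divisors $m\Lambda^{-3}+j\cdot\sigma$ with $(m,j)\ne0$ are bounded away from zero near $\Lambda=1$, for $j$ in any finite set. Three steps of canonical averaging [11] therefore remove $u$ and $\theta$ from the Hamiltonian up to a remainder $O(\varepsilon^4)$. Over times $O(1/\varepsilon)$, dropping this remainder changes the slow variables by $O(\varepsilon^3)$ and $u$ by $O(\varepsilon^2)$. The new variables are our mean elements, and $\Lambda$ is constant.

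Appendix B.3 shows that at $t=0$ an admissible constellation has $\Lambda_k-1=O(\varepsilon)$, $\zeta_k=O(\varepsilon)$ and $D_k=O(\sqrt\varepsilon)$.

*Eccentricities.* The inversion $\mathbf r\to-\mathbf r$ sends $(u,\zeta)$ to $(u+\pi,-\zeta)$. By (F2), terms odd in $\zeta$ therefore enter the averaged Hamiltonian only at order $\varepsilon^2$. Hence $\dot\zeta=O(\varepsilon|\zeta|+\varepsilon^2)$, with coefficients that are smooth in the orientation of the plane.

Gronwall's inequality then gives $\zeta=O(\varepsilon)$ throughout the arc. It also shows that moving the initial plane by $O(\sqrt\varepsilon)$ changes $\zeta(t)$ by only $O(\varepsilon^{3/2})$. The effect of $\zeta$ on the other equations is $O(\varepsilon^3)$, and we drop it.

*Planes.* The remaining Hamiltonian is

$$K=-\frac1{2\Lambda^2}-R(\Lambda,H,\Omega,\varepsilon t),\qquad R=R_0(\Lambda,H)+O(\varepsilon^{3/2}), \tag{A.1}$$

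where $R_0$ is the average of $\varepsilon W_0$ over the circular orbit. Differences between the three planes remain $O(\sqrt\varepsilon)$, again by Gronwall's inequality. Subtracting the equations for two satellites gives

$$\frac{d\,\delta i}{dt}=O(\varepsilon^2),\qquad \frac{d\,\delta\Omega}{dt}=R_0''\sin i\;\delta i+O(\varepsilon^2),$$

where the primes denote derivatives with respect to $\cos i$. This proves (3), with $\kappa=R_0''\sin^2i$. For the quadrupole, $R_0=\varepsilon(3\cos^2i-1)/8$, which gives the value in (6).

*Along-track separation.* With bars denoting means over the two ends of an arm, define

$$\psi=\bar\Lambda\,(\delta u-2\pi/3)+\bar H\,\delta\Omega .$$

Hamilton's equations give $\dot\psi=\bar\Lambda\,\delta K_\Lambda+\bar H\,\delta K_H-\overline{K_\Omega}\,\delta\Omega$. Now use the identity $\delta(xy)=\bar x\,\delta y+\bar y\,\delta x$, and evaluate $\delta K$ by the trapezoidal rule, whose error here is $O(\varepsilon^{5/2})$. The result is $\dot\psi=\delta(\Lambda K_\Lambda+HK_H-K)+O(\varepsilon^{5/2})$, that is,

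$$\dot\psi_k=\delta_k\Big[\frac{3}{2a}+R-2a\,\partial_aR\big|_{i,\Omega}\Big]+O(\varepsilon^{5/2}). \tag{A.2}$$

In general, each $H$ changes by $O(\sqrt\varepsilon)$ over the arc and each $\delta H$ by $O(\varepsilon)$. The right side of (A.2) is then constant up to $O(\varepsilon^2)$. If $W_1=0$, or if the constellation is coplanar, it is constant up to $O(\varepsilon^{5/2})$.

Thus $\psi_k/2$ is an affine function of time plus a term $g_k$ with the properties stated after (7). The sum of the $\psi_k$ is constant up to $O(\varepsilon^{3/2})$. Varying $u_1(0)$, $u_2(0)$, $a_1$ and $a_2$ adds arbitrary affine functions with zero sum. Admissibility requires $\psi_k=O(\varepsilon)$ on the whole arc, so $\dot\psi_k=O(\varepsilon^2)$.

## Appendix B. Derivation of equation (4)

### B.1. Two inclined circles

Write a unit position vector as $R_z(\Omega)(\cos u,\cos i\sin u,\sin i\sin u)^{\mathsf T}$. Collecting the terms in $u'\pm u$ in the scalar product of two such vectors gives the exact identity

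$$\hat{\mathbf r}\cdot\hat{\mathbf r}'=\mathrm{Re}\big[\mathcal E^2e^{\mathrm i(u'-u)}+\mathcal D^2e^{-\mathrm i(u'+u)}\big],$$

where

$$\mathcal E=\cos\tfrac{\delta\Omega}2\cos\tfrac{\delta i}2+\mathrm i\sin\tfrac{\delta\Omega}2\cos\bar\imath,\qquad \mathcal D=\cos\tfrac{\delta\Omega}2\sin\tfrac{\delta i}2+\mathrm i\sin\tfrac{\delta\Omega}2\sin\bar\imath .$$

We have $|\mathcal E|^2+|\mathcal D|^2=1$ and $2\mathcal D=D_k+O(\varepsilon)$. Moreover,

$$u'-u+2\arg\mathcal E=\tfrac{2\pi}3+\psi_k+O(\varepsilon^{3/2}),\qquad u'+u=2\varphi_k+O(\sqrt\varepsilon)\pmod{2\pi}.$$

The chord between the two points is therefore

$$\sqrt3+\frac{\psi_k}2-\frac{|D_k|^2}{8\sqrt3}-\frac{\mathrm{Re}(D_k^2e^{-2\mathrm i\varphi_k})}{4\sqrt3}+O(\varepsilon^{3/2}). \tag{B.1}$$

### B.2. Displacements from the circles

The true positions differ from the mean circles by $O(\varepsilon)$. Radial and along-track displacements $x_k$ and $y_k$ add

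$$\tfrac{\sqrt3}2(x_{k+1}+x_{k+2})+\tfrac12(y_{k+2}-y_{k+1}) \tag{B.2}$$

to $L_k$. Normal displacements contribute only $O(\varepsilon^{3/2})$. To the same accuracy, the displacements may be evaluated with the plane of SC3 and the phases $\varphi_k$. They are thus independent of the $D_k$.

The mean elements supply $x_k=a_k-1-e_k\cos(\varphi_k-\omega_k)$ and $y_k=2e_k\sin(\varphi_k-\omega_k)$. The rest is the first-order forced motion, which satisfies Hill's equations

$$\ddot x-2\dot y-3x=\varepsilon\,\partial_rW,\qquad \ddot y+2\dot x=\varepsilon\,\partial_uW .$$

Consider a harmonic $C(r)\cos\vartheta$ of $\varepsilon W$, with $\vartheta=mu+j\cdot\theta+\text{const}$ and frequency $\nu\ne0,\pm1$. The solution is $x=X\cos\vartheta$ and $y=Y\sin\vartheta$, and (B.2) equals $b\cos\vartheta_k$, where

$$X=\frac{C'+2mC/\nu}{1-\nu^2},\qquad Y=\frac{mC}{\nu^2}-\frac{2X}\nu,\qquad b=\sqrt3X\cos\frac{2\pi m}3-Y\sin\frac{2\pi m}3. \tag{B.3}$$

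By (F1), the frequencies 0, ±1 and ±2 occur only for $j=0$, so at this order they come from $W_0$. That field has only even $m$. Its $m=0$ part is a radial shift common to the three satellites. Its $m=2$ part is $C(r)\cos2u$, and (B.3) gives

$$A=\frac{\sqrt3}{12}(11C+4C').$$

For the quadrupole, $C=\frac38\varepsilon r^2\sin^2i$, which gives the value in (6).

Adding (B.1) and (B.2) proves (4) and (7). The remainder is smooth in the common fast phases, with derivatives of the same order. The other variables change at rates smaller by a factor $\varepsilon$ than their sizes, so the expansion may be differentiated in time.

### B.3. Consequences of admissibility

Let $\Gamma$ be the largest of $|a_k-1|$, $e_k$, $|\psi_k|$ and $|D_k|^2$ at $t=0$. For one revolution the orbits are Keplerian up to $O(\varepsilon)$. Equations (B.1) and (B.2), with $\dot\psi_k=-\frac32\delta_ka$, then express $L_k-\sqrt3$ in terms of the independent functions $1$, $t$, $e^{\pm\mathrm it}$ and $e^{\pm2\mathrm it}$. The error is $o(\Gamma)+O(\varepsilon)$. The coefficients control $\Gamma$, as follows.

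* The second harmonic determines each $D_k^2$.
* The first harmonic determines the eccentricities. Their three discrete Fourier components in $k$ are multiplied by $-\sqrt3$, $-\sqrt3/2$ and $3\sqrt3/2$, none of which is zero.
* The linear terms determine the differences of the $a_k$.
* The constants then determine the common $a$ and the $\psi_k$, because $\sum\psi_k=O(\max|D_k|^2)+o(\Gamma)$.

Hence $\Gamma\le O(\varepsilon)+o(\Gamma)$. In a sufficiently small neighbourhood of the nominal elements, this implies $\Gamma=O(\varepsilon)$.

## Appendix C. Proof of the main result

Put $d_k=D_k/\sqrt{4\sqrt3A}$. Since the $d_k$ sum to zero, we can write $d_k=p\,e^{2\pi\mathrm ik/3}+q\,e^{-2\pi\mathrm ik/3}$. The first term of (4) becomes

$$A\,\mathrm{Re}\big\{e^{-2\mathrm iu_3}\big[(1-2pq)e^{2\pi\mathrm ik/3}-q^2e^{-2\pi\mathrm ik/3}-p^2\big]\big\}.$$

The $p^2$ term is common to the three arms, so by (5) it drops out of the angles. Products of terms with different frequencies average to $O(\varepsilon^3)$, by one integration by parts. Therefore, up to $O(\varepsilon^{5/2})$,

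$$V=V_F+2A^2J_V,\qquad B=B_F+\tfrac12A^2J_B+\langle(\ell_k-\bar\ell)^2\rangle, \tag{C.1}$$

where $\bar\ell$ is the mean over the three arms and

$$J_B=\langle|1-2pq|^2+|q|^4\rangle,\qquad J_V=J_B+\langle|p|^4\rangle .$$

The terms $V_F$ and $B_F$ depend only on the data kept in Step 1. Every admissible constellation shares these data with a coplanar one that has $J_V=J_B=1$ and $\ell_k=\bar\ell$. Conversely, any zero-sum tilts of order $\sqrt\varepsilon$ can be added to a coplanar design. It remains to minimize over the tilts.

If all $\mathrm{Re}\,d_k(0)$ vanish, then $2pq=\frac13\sum d_k^2\le0$, and there is no gain. Otherwise the general zero-sum solution of (3) is

$$d_k=\sqrt{2S}\,\big[(1+\mathrm is)\cos\chi_k+\mathrm i\rho\sin\chi_k\big],\qquad \chi_k=\chi+\tfrac{2\pi k}3,\qquad s=s_0+\kappa t,$$

where $S>0$, $\rho$, $\chi$ and $s_0$ are free real parameters. With $U_\pm=(1\pm\rho)^2+s^2$, we find

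$$2pq=S[(1+\mathrm is)^2-\rho^2],\qquad |p|^2=\tfrac12SU_+,\qquad |q|^2=\tfrac12SU_- .$$

It follows that

$$\begin{aligned}J_V&=1-2S\langle1-\rho^2-s^2\rangle+S^2\big\langle\tfrac32(1+\rho^2+s^2)^2-2\rho^2\big\rangle,\\ J_B&=1-2S\langle1-\rho^2-s^2\rangle+S^2\big\langle U_+U_-+\tfrac14U_-^2\big\rangle.\end{aligned} \tag{C.2}$$

Both expressions increase with $\langle s^2\rangle=\mu+s_0^2$ and with $\langle s^4\rangle=\frac95\mu^2+6\mu s_0^2+s_0^4$. Hence $s_0=0$ is optimal. The function $J_V$ also increases with $\rho^2$, so its minimum has $\rho=0$. There

$$J_V=1-2S(1-\mu)+\tfrac32S^2\big(1+2\mu+\tfrac95\mu^2\big).$$

The minimum is attained at the value of $S$ in (8), and it equals $1-G_V$. The inclinations (9) give $D_k(0)=(\Delta,\Delta,-2\Delta)$, which realizes these parameters. This proves (a) and (b).

Now let $W_1=0$. By (7), the least-squares choice of $c_k$ and $c_k'$, which is that of Step 3, leaves

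$$\ell_k-\bar\ell=-\tfrac12AS\cos2\chi_k\,(\kappa^2t^2-\mu). \tag{C.3}$$

This does not depend on $\rho$ or $s_0$, and its mean square is $\frac12A^2\cdot\frac15S^2\mu^2$. Adding it to (C.2) at $s_0=0$ gives

$$B=B_F+\tfrac12A^2\big[1-2S(1-\rho^2-\mu)+S^2N(\rho)\big],$$

where $N(\rho)$ is the denominator in (13). Setting $\rho=0$ gives (12). The inequality $G_B>G_V$ holds because $N(0)<\frac32(1+2\mu+\frac95\mu^2)$. This proves (c).

Finally, a gain requires $\rho^2<1-\mu$, and $N(|\rho|)\le N(-|\rho|)$. Minimizing over $S$ and then over $\rho\ge0$ gives (13), which proves (d). ∎
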